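\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp persistence and Schwartz solutions for fractional KdV]{Sharp weighted persistence and Schwartz solutions for the generalized fractional KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatial decay of solutions of the fractional KdV equation with dispersion $0<a<2$ and polynomial nonlinearity, in any dimension $d\geq1$. We prove that there are nonzero solutions which stay in the Schwartz class on a given bounded time interval if and only if the lowest power in the nonlinearity is odd. Thus, for odd powers, and in particular for the modified Benjamin-Ono equation, there is no maximal rate of polynomial decay. This answers a question of Cunha and Ria\~no. We also characterize the persistence of a weight of any order $r$ by moment conditions. For $s>\frac d2+1$, we show that their well-posedness theorem in $H^s\cap L^2(|x|^{2r}dx)$ holds exactly when $s\geq ar$, the relation they conjectured.
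\end{abstract}

\maketitle

\section{Introduction}

This paper deals with real solutions of the initial value problem (IVP)
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\p_tu-\p_{x_1}D^au+\p_{x_1}F(u)=0,\qquad x\in\R^d,\ t\in\R,\ 0<a<2,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
where $d\geq1$, $D^a=(-\Delta)^{a/2}$, and $F$ is a real polynomial with
\begin{equation}\label{F}
F(u)=\gamma u^k+O(u^{k+1})\quad\text{as }u\to0,\qquad \gamma\neq0,\quad k\geq2.
\end{equation}
The choice $F(u)=\pm u^k/k$ gives the generalized fractional KdV equation (fKdV). For $d=a=1$ it is the Benjamin-Ono equation \cite{Benjamin,Ono} if $k=2$, and the modified Benjamin-Ono equation if $k=3$. Smooth solutions conserve
\begin{equation}\label{cons}
\int u^2\,dx\qquad\text{and}\qquad \frac12\int|D^{a/2}u|^2\,dx-\int\!\!\int_0^{u}F(v)\,dv\,dx.
\end{equation}
We work in the spaces $L^2_r=L^2(\R^d;\jb x^{2r}dx)$ and $Z_{s,r}=H^s(\R^d)\cap L^2_r$, where $\jb x=(1+|x|^2)^{1/2}$.

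The KdV flow preserves the Schwartz class $\Sch$, see Kato \cite{Kato}. For $0<a<2$ the symbol $\xi_1|\xi|^a$ is singular at the origin, and this limits the decay of solutions. Iorio \cite{Iorio1,Iorio2} found that a solution of the Benjamin-Ono equation with sufficient polynomial decay must vanish. The sharp rates are due to Fonseca and Ponce \cite{FP}, see also \cite{FLP1}. For $k=2$, these results were extended to $d=1$, $1<a<2$ in \cite{FLP2}, to $d=1$, $a<1$ in \cite{R2,CRP}, and to $d\geq2$, $a=1$ in \cite{R1}. A survey is given in \cite{LP}.

Cunha and Ria\~no \cite{CR} treated all $d$, $a$ and $k$. They proved local well-posedness in $Z_{s,r}$ for $r<a+1+\frac d2$, and for data of zero mean when $r<a+2+\frac d2$. Besides $s>\frac d2+1$, they assume for $r\geq1$ that $s\geq ar+1$, together with a further lower bound on $s$ depending on $d$ and $k$. For fKdV with $k$ even, they showed that a regular solution with decay of order $a+2+\frac d2$ vanishes. They left two questions open \cite[Remarks (b)--(d)]{CR}.
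\begin{itemize}
\item \emph{Is $s\geq ar$ the correct relation between regularity and decay?}
\item \emph{Is there a maximal rate of decay when $k$ is odd, and if so, what is it?} They ask the same for combinations of powers of different parities or signs.
\end{itemize}

The first question was recently answered for $d=1$, $1<a<2$ and $F(u)=u^2/2$ by Fonseca, Ria\~no and Rodr\'iguez-Blanco \cite{FRR}, and by the same authors with Linares, M\'endez and Ponce \cite{FLMPRR}. The latter work proves persistence for $s\geq ar$ and $\frac12\leq r<\frac52+a$, with zero mean when $r\geq\frac32+a$. Both works also show that decay at two times forces regularity. On the second question, we know only of the conditional results \cite[Corollaries 1.7 and 1.8 (v)]{CR}. These assume that certain moments of the nonlinear terms vanish at every time, and do not provide a nonzero solution with this property.

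\subsection{Main Results}

Our first theorem settles the first question for all $d$, $a$ and $F$ in the range $s>\frac d2+1$.

\begin{theorem}\label{thmLWP}
Let $s>\frac d2+1$ and $0<r<a+2+\frac d2$. Set $X=Z_{s,r}$ if $r<a+1+\frac d2$, and $X=\{f\in Z_{s,r}:\int f\,dx=0\}$ otherwise.
\begin{itemize}
\item[(i)] If $s\geq ar$, then \eqref{eq} is locally well-posed in $X$.
\item[(ii)] If $s<ar$, it is not. There are Schwartz data $u_0^N\to0$ in $X$ whose solutions exist on $[0,1]$ and satisfy $\|u^N(t)\|_{L^2_r}\to\infty$ for every $t\in(0,1]$.
\end{itemize}
\end{theorem}

Part (i) rests on a criterion which is valid for all weights and for rougher solutions. We say that $f$ \emph{has $m$ vanishing moments} if $x^\beta f\in L^1$ and $\int x^\beta f\,dx=0$ for all $|\beta|\leq m-1$. This is no condition if $m\leq0$. Let $m(r)$ be the least integer $m\geq0$ such that $r<a+1+m+\frac d2$.

\begin{theorem}\label{thmcrit}
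Let $r>0$ and $s>\frac d2$. Let $u\in C([0,T];H^s)$ be a distributional solution of \eqref{eq} with $u_0\in L^2_r$.
\begin{itemize}
\item[(i)] If $u\in L^\infty([0,T];L^2_r)$, then for every $t\in[0,T]$, $u(t)$ has $m(r)$ vanishing moments and $F(u(t))$ has $m(r)-1$ vanishing moments.
\item[(ii)] Conversely, suppose that $u_0$ has $m(r)$ vanishing moments, and that $F(u(t))$ has $m(r)-1$ vanishing moments for every $t\in[0,T]$. If $s\geq a\max\{r,\frac12\}$, then $u\in C([0,T];L^2_r)$.
\end{itemize}
\end{theorem}

Hence a Schwartz solution has to satisfy
\begin{equation}\label{allmom}
\int x^\beta F(u(x,t))\,dx=0\qquad\text{for all $\beta$ and all $t\in[0,T]$.}
\end{equation}
These are infinitely many nonlinear conditions on $u_0$ at each time. Our principal result is that they can all be met precisely when the exponent $k$ in \eqref{F} is odd.

\begin{theorem}\label{thmS}
Let $d\geq1$, $0<a<2$ and $T>0$.
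\begin{itemize}
\item[(i)] Let $k$ be odd and $\sigma\geq0$. Let $f\neq0$ be a real function such that $\widehat f\in C_c^\infty(\R^d)$ and
\begin{equation}\label{nonres}
\xi^{(1)}+\dots+\xi^{(k)}\neq0\qquad\text{for all }\xi^{(1)},\dots,\xi^{(k)}\in\supp\widehat f.
\end{equation}
Then, for every sufficiently small $\eps>0$, there is a nonzero solution
\[
u\in C^\infty([0,T];\Sch(\R^d))
\]
of \eqref{eq} with $\|u_0-\eps f\|_{Z_{\sigma,\sigma}}\leq\eps^{1+\frac1{2k}}$.
\item[(ii)] Let $k$ be even and $s>\frac d2$. If a solution $u\in C([0,T];H^s)$ belongs to $L^\infty([0,T];L^2_r)$ for every $r>0$, then $u\equiv0$.
\end{itemize}
\end{theorem}

For odd $k$, condition \eqref{nonres} holds for $f(x)=\varphi(x)\cos(2kx_1)$ whenever $\widehat\varphi$ is supported in the unit ball. So no polynomial rate of decay, even on a whole time interval, forces a solution to vanish. In particular, the three times principle \cite[Theorem 1.5]{CR} has no analogue for odd powers, whatever the polynomial weight and the number of times.

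We prove Theorem \ref{thmS} (i) by correcting the initial datum infinitely often. A small linear wave with spatial frequencies $\kappa$ and $(k-1)\kappa$ contributes to $\int u^k\,dx$ a term that oscillates in time with frequency $c\kappa^{1+a}$. By superposing such waves at several distant places, we can approximately prescribe finitely many moments of $F(u)$ as functions of time. The interaction with the previous solution is negligible, because a solution that almost satisfies \eqref{allmom} is very small far from the origin.

\medskip
{\bf Remarks.} (a) When $d=1$, $1<a<2$ and $r\geq\frac12$, the only restriction on $s$ in Theorem \ref{thmcrit} (ii) is $s\geq ar$. It therefore covers the persistence range of \cite{FLMPRR}. We do not treat the gain of regularity proved in \cite{FRR,FLMPRR}. Theorem \ref{thmLWP} (ii) also shows that the case $d=1$, $r<1$, $\frac32<s<ar$ has to be excluded from \cite[Theorem 1.1 (i)]{CR}, whose proof uses the $H^a$ norm of the solution.

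\smallskip
(b) The idea of cancelling an error by the self-interaction of added oscillations goes back to Nash \cite{Nash}, and was developed for fluids by De Lellis and Sz\'ekelyhidi \cite{DS}. Here only the initial datum is modified, each iterate is an exact solution, and the limit is smooth. Our use of truncated weights follows \cite{FP}. The gradual increase of the weight through Duhamel's formula is taken from \cite{CR}.

\smallskip
(c) Conditions like \eqref{allmom} also restrict the decay of Navier-Stokes flows. In that setting, faster decay has been obtained by imposing symmetries, see \cite{BM,Br}. Our construction uses no symmetry, and $F$ need not be an odd function.

\smallskip
(d) The solutions in Theorem \ref{thmS} (i) cannot decay exponentially at any time. Otherwise $\widehat u(t)$ would be analytic and, by Theorem \ref{thmcrit} (i), would vanish to infinite order at the origin. Two points remain open. Our datum depends on $T$, and we do not know whether a nonzero solution can stay in $\Sch$ for all $t\in\R$. Also, if $k$ is even and $F$ changes sign, Theorem \ref{thmS} (ii) shows that each nonzero solution has a finite rate of decay, but gives no bound independent of the solution.

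\subsection*{Organization of the paper} Section \ref{secprel} fixes the notation, recalls the local theory and proves a commutator estimate. Section \ref{seclin} treats the low frequencies of the linear flow. Theorems \ref{thmLWP} and \ref{thmcrit} are proved in Section \ref{secwp}, and Theorem \ref{thmS} in Section \ref{secS}.

\section{Notation and Preliminaries}\label{secprel}

We use $\widehat f(\xi)=\mathcal Ff(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $\Op(b)$ is the Fourier multiplier with symbol $b$. The $L^2$ pairing is denoted by $(\cdot,\cdot)$, and $e_1=(1,0,\dots,0)$. All constants may depend on $d$, $a$, $F$ and $T$. We put
\[
\omega(\xi)=\xi_1|\xi|^a,\qquad U(t)=\Op(e^{it\omega}).
\]
Fix a smooth radial function $0\leq\chi\leq1$, equal to $1$ for $|\xi|\leq\frac12$ and supported in $|\xi|\leq1$. We define
\begin{equation}\label{split}
\mathcal A=\Op\big(i(1-\chi)\omega\big),\qquad K_t=\mathcal F^{-1}(i\chi\omega e^{it\omega}),
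\end{equation}
so that $\p_{x_1}D^af=\mathcal Af+K_0*f$. We also fix a real $\varphi\in\Sch$ with
\begin{equation}\label{phi}
\supp\widehat\varphi\subset\{|\xi|\leq1\},\qquad\int\varphi^k\,dx=1.
\end{equation}
Finally, $\psi_n=\psi(\cdot-n)$, $n\in\Z^d$, is a partition of unity with $\psi\in C_c^\infty$. We recall that $\|f\|_{H^s}^2\sim\sum_n\|\psi_nf\|_{H^s}^2$ for $s\geq0$, and that the norms of $Z_{p,p}$, $p\geq0$, define the topology of $\Sch$.

\subsection{Local theory}

\begin{lemma}\label{local}
Let $s>\frac d2+1$.
\begin{itemize}
\item[(i)] For every $R>0$ there is $T>0$ such that \eqref{eq} has a unique solution in $C([0,T];H^s)$ whenever $\|u_0\|_{H^s}\leq R$. The map $u_0\mapsto u$ is bounded and continuous on this ball.
\item[(ii)] For every $T>0$ there is $\eps_0\in(0,1]$ with the following property. If $u_0\in H^\infty$ and $\|u_0\|_{H^s}\leq\eps_0$, then $u\in C^\infty([0,T];H^\infty)$, and
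\[
\sup_{0\leq t\leq T}\|u(t)\|_{H^{s'}}\les_{s'}\|u_0\|_{H^{s'}}\qquad\text{for all }s'\geq s.
\]
\end{itemize}
\end{lemma}

Part (i) is the classical local theory, see \cite{BS,Iorio1} and \cite[Lemma 4.1 and the proof of Corollary 1.8]{CR}. Part (ii) follows by a continuity argument from the usual inequality $\frac d{dt}\|u\|_{H^{s'}}^2\les_{s'}\|\nabla u\|_{L^\infty}\|u\|_{H^{s'}}^2$. This inequality is a consequence of the Kato-Ponce estimate \cite{KP}, and holds as long as $\|u\|_{L^\infty}\les1$.

\begin{lemma}\label{stab}
Let $u,\tilde u\in C^1([0,T];H^\infty)$ be real and bounded by $R$ in $W^{1,\infty}$. Suppose that $u$ solves \eqref{eq} and that $\p_t\tilde u-\p_{x_1}D^a\tilde u+\p_{x_1}F(\tilde u)=E$. Then
\[
\sup_t\|u-\tilde u\|_{L^2}\les_R\|u(0)-\tilde u(0)\|_{L^2}+\sup_t\|E\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Put $v=u-\tilde u$. Then $F(u)-F(\tilde u)=bv$ with $\|b\|_{W^{1,\infty}}\les_R1$, and $\frac d{dt}\|v\|_{L^2}^2=-\int(\p_{x_1}b)v^2\,dx-2(E,v)$. Apply Gronwall's inequality.
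\end{proof}

\subsection{A commutator estimate}

For $N\geq1$ let $W_N(x)=\jb x/\jb{x/N}$. Then $1\leq W_N\leq N$, $W_N\geq N/\sqrt2$ for $|x|\geq N$, and $W_N$ increases to $\jb x$ as $N\to\infty$. For $p\in\R$ and $|\beta|\geq1$ we have, uniformly in $N$,
\begin{equation}\label{W}
|\p^\beta W_N^p|\les\jb x^{-1}W_N^p\leq W_N^{p-1},\qquad W_N(x)\leq2\jb{x-y}^2W_N(y).
\end{equation}

\begin{lemma}\label{comm}
Let $r>0$ and $s\geq a\max\{r,\frac12\}$. Then $[W_N^{2r},\mathcal A]$ is bounded from $H^{a/2}$ to $H^{-a/2}$. Moreover, uniformly in $N$,
\[
\big|([W_N^{2r},\mathcal A]f,f)\big|\les\|W_N^rf\|_{L^2}^2+\|f\|_{H^s}^2.
\]
\end{lemma}

\begin{proof}
Write $W=W_N$, and let $K$ be the convolution kernel of $\mathcal A$. The operator $\mathcal B=W^{\frac12-r}[W^{2r},\mathcal A]W^{\frac12-r}$ has kernel $\sum_j(x_j-y_j)K(x-y)b_j(x,y)$, where
\[
b_j(x,y)=W(x)^{\frac12-r}W(y)^{\frac12-r}\int_0^1(\p_jW^{2r})(y+\theta(x-y))\,d\theta.
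\]
By \eqref{W}, $b_j$ and all its derivatives are $O(\jb{x-y}^{C})$ with $C=C(r)$, uniformly in $N$.

We split the kernel by means of $\chi(x-y)$. Since $(1-\chi)K\in\Sch$, the part away from the diagonal is bounded on $L^2$ by Schur's test. The other part is the pseudo-differential operator with amplitude $-\sum_j\chi(x-y)b_j(x,y)\p_{\xi_j}((1-\chi)\omega)(\xi)$. These amplitudes form a bounded subset of $S^a_{1,0}$, so the operators are uniformly bounded from $H^{a/2}$ to $H^{-a/2}$, see \cite[Chapters 2 and 3]{Ku}. This proves the first assertion and gives
\[
\big|([W^{2r},\mathcal A]f,f)\big|\les\|W^{r-\frac12}f\|_{H^{a/2}}^2\les\sum_nW(n)^{2r-1}\|\psi_nf\|_{H^{a/2}}^2.
\]
If $r\leq\frac12$, the sum is $\les\|f\|_{H^{a/2}}^2$. If $r>\frac12$, Young's inequality yields $W(n)^{2r-1}\jb\xi^a\leq W(n)^{2r}+\jb\xi^{2ar}$. The sum is then bounded by
\[
\sum_n\big(W(n)^{2r}\|\psi_nf\|_{L^2}^2+\|\psi_nf\|_{H^{ar}}^2\big)\les\|W^rf\|_{L^2}^2+\|f\|_{H^{ar}}^2.\qedhere
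\]
\end{proof}

\section{Linear estimates}\label{seclin}

The following is a low frequency version of \cite[Lemmas 1.2 and 1.3]{CR}. We give a short proof in physical space. Note that $m(r)\geq1$ implies $r>m(r)+\frac d2$. In that case the moments of order at most $m(r)$ are continuous functionals on $L^2_r$.

\begin{lemma}\label{lin}
Let $r>0$ and $f\in L^2_r$.
\begin{itemize}
\item[(i)] If $f$ has $m(r)$ vanishing moments, then $\|K_t*f\|_{L^2_r}\les\|f\|_{L^2_r}$ for $|t|\leq T$.
\item[(ii)] If $K_0*f\in L^2_r$, then $f$ has $m(r)$ vanishing moments.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $|\p^\beta\widehat{K_t}(\xi)|\les|\xi|^{1+a-|\beta|}$. Hence the frequencies $|\xi|\sim M\les1$ contribute $O(M^{d+1+a+|\beta|}\jb{Mx}^{-J})$ to $\p^\beta K_t(x)$, for any $J$. Summing over dyadic $M$, we get
\begin{equation}\label{kernel}
|\p^\beta K_t(x)|\les\jb x^{-d-1-a-|\beta|}.
\end{equation}
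Let $m=m(r)$, and assume first that $r>m+\frac d2$. By hypothesis,
\[
K_t*f(x)=\int\Big(K_t(x-y)-\sum_{|\beta|<m}\frac{(-y)^\beta}{\beta!}\p^\beta K_t(x)\Big)f(y)\,dy.
\]
For $|y|\leq|x|/2$ the bracket is $O(\jb x^{-d-1-a-m}\jb y^m)$. For $|y|>|x|/2$ we have $\jb x\leq2\jb y$, so each term of the Taylor polynomial obeys the same bound. Therefore
\[
\jb x^r|K_t*f|\les\jb x^{r-d-1-a-m}\|\jb y^mf\|_{L^1}+|K_t|*(\jb\cdot^r|f|).
\]
Since $m+\frac d2<r<a+1+m+\frac d2$, the $L^2$ norm of the right side is $\les\|f\|_{L^2_r}$. In the remaining case $m=0$ and $r\leq\frac d2$, and we interpolate between $L^2$ and $L^2_{1+d/2}$.

(ii) Suppose that the lowest order of a nonzero moment of $f$ is $j<m(r)$. Put $\rho=a+1+j+\frac d2$, so that $\rho\leq r$ and $m(\rho)=j+1$. Write $\widehat f=\chi P+\widehat{f_1}$, where $P\neq0$ is a homogeneous polynomial of degree $j$ and $f_1\in L^2_r$ has $j+1$ vanishing moments. By (i), $K_0*f_1\in L^2_\rho$. Hence $\mathcal F^{-1}(\chi^2\omega P)\in L^2_\rho$.

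The function $\omega P$ is homogeneous of degree $1+a+j$ and smooth outside the origin. Restricting it to a generic line through the origin shows that it is not a polynomial, because $0<a<2$. So, outside the origin, $\mathcal F^{-1}(\omega P)$ is a nonzero smooth function, homogeneous of degree $-\rho-\frac d2$. On the other hand, $\mathcal F^{-1}((1-\chi^2)\omega P)$ decays rapidly at infinity. Thus $\mathcal F^{-1}(\chi^2\omega P)\notin L^2_\rho$, a contradiction.
\end{proof}

\section{Well-posedness in weighted spaces}\label{secwp}

\subsection{Proof of Theorem \ref{thmcrit}}

Since $s>\frac d2$, the solution is bounded, $F(u)\in C([0,T];H^s)$, and Duhamel's formula holds.

\begin{proof}[Proof of (i)]
We may assume that $m=m(r)\geq1$. By Fatou's lemma, $u(t)$ and $F(u(t))$ are bounded in $L^2_r$ for all $t$. By interpolation they are continuous in $L^2_\rho$ for $\rho<r$. Hence their moments of order at most $m$ are continuous in $t$. Let $v=\int_0^tu\,d\tau$ and $h=\int_0^tF(u)\,d\tau$. Both belong to $L^2_r$, and
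\begin{equation}\label{integrated}
i\omega\widehat v=\widehat u(t)-\widehat{u_0}+i\xi_1\widehat h.
\end{equation}
Multiplying by $\chi$, we see that $K_0*v\in L^2_r$. By Lemma \ref{lin} (ii), $v$ has $m$ vanishing moments. Differentiating in $t$, so does $u(t)$ for every $t\in[0,T]$. Now \eqref{integrated} gives $\xi_1\widehat h(\xi)=O(|\xi|^m)$ as $\xi\to0$. Thus the Taylor polynomial of $\widehat h$ of degree $m-2$ is zero. Another differentiation in $t$ gives the claim for $F(u(t))$.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $g=K_0*u$ and $G(u)=\int_0^uvF'(v)\,dv$. The equation reads $\p_tu=\mathcal Au+g-\p_{x_1}F(u)$. For $0<\rho\leq r$ it implies
\[
\frac d{dt}\|W_N^\rho u\|_{L^2}^2=([W_N^{2\rho},\mathcal A]u,u)+2(W_N^{2\rho}u,g)+2\int\p_{x_1}(W_N^{2\rho})\,G(u)\,dx.
\]
To justify this, mollify the equation in $x$, integrate the corresponding identity in time, and remove the mollifier. The first term converges by Lemma \ref{comm}. As $s>\frac12$, the nonlinear term converges to $-2(\p_{x_1}F(u),W_N^{2\rho}u)$, a pairing of $H^{-1/2}$ with $H^{1/2}$. This equals the last term above if $u\in C_c^\infty$, and hence for $u\in H^s$ by density. Since $|G(u)|\les u^2$, Lemma \ref{comm} and \eqref{W} give, uniformly in $N$,
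\begin{equation}\label{energy}
\Big|\frac d{dt}\|W_N^\rho u\|_{L^2}^2\Big|\les\|W_N^\rho u\|_{L^2}^2+\|u\|_{H^s}^2+\|W_N^\rho g\|_{L^2}^2.
\end{equation}

First take $\rho=\min\{r,\frac12\}$. By \eqref{kernel}, $\jb x^{2\rho}K_0\in L^1$, so \eqref{W} yields $\|W_N^\rho g\|_{L^2}\les\|W_N^\rho u\|_{L^2}$. Gronwall's inequality and the limit $N\to\infty$ show that $u\in L^\infty([0,T];L^2_\rho)$.

Next suppose that $u\in L^\infty([0,T];L^2_\rho)$ for some $0<\rho\leq r$. Let $\vartheta=1-\frac d{2s}>0$ and $\rho'=\min\{r,(1+\vartheta)\rho\}$. By the Gagliardo-Nirenberg inequality,
\[
\|\psi_nu\|_{L^\infty}\les\|\psi_nu\|_{L^2}^\vartheta\|\psi_nu\|_{H^s}^{1-\vartheta}\les\jb n^{-\vartheta\rho}.
\]
As $|F(u)|\les u^2$, we obtain $F(u)\in L^\infty([0,T];L^2_{\rho'})$. With $Q=\Op(i\xi_1\chi(\xi/2))$, Duhamel's formula gives
\begin{equation}\label{duhamel}
g(t)=K_t*u_0-\int_0^tK_{t-\tau}*QF(u(\tau))\,d\tau.
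\end{equation}
The operator $Q$ has a Schwartz kernel, so it is bounded on $L^2_{\rho'}$. Because of the factor $\xi_1$, the function $QF(u(\tau))$ has $m(\rho')$ vanishing moments. By Lemma \ref{lin} (i), $g\in L^\infty([0,T];L^2_{\rho'})$. Then \eqref{energy} shows that $u\in L^\infty([0,T];L^2_{\rho'})$.

After finitely many steps, $u$ and $g$ are bounded in $L^2_r$. The bound depends on $u$ only through $\|u_0\|_{L^2_r}$ and $\sup_t\|u(t)\|_{H^s}$. In particular, $u$ is weakly continuous in $L^2_r$. By \eqref{energy}, $t\mapsto\|u(t)\|_{L^2_r}^2$ is Lipschitz. Hence $u\in C([0,T];L^2_r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmLWP}}

Here $m(r)\leq1$, so the moment conditions in Theorem \ref{thmcrit} (ii) reduce to $u_0\in X$.

\begin{proof}[Proof of (i)]
Lemma \ref{local} and Theorem \ref{thmcrit} give a unique solution in $C([0,T];X)$. It remains to prove continuous dependence. Let $u,\tilde u$ be solutions with data in a fixed ball of $X$, and let $v=\tilde u-u$. Since $F'(0)=0$ and $s>\frac d2+1$,
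\[
|\p_{x_1}(F(\tilde u)-F(u))|\leq|F'(\tilde u)-F'(u)|\,|\p_{x_1}\tilde u|+|F'(u)|\,|\p_{x_1}v|\les|v|+|u|\,\|v\|_{H^s}.
\]
By \eqref{duhamel} and Lemma \ref{lin} (i),
\[
\|K_0*v(t)\|_{L^2_r}\les\|v(0)\|_{L^2_r}+\int_0^t\|v\|_{L^2_r}\,d\tau.
\]
We pair the equation for $v$ with $W_N^{2r}v$ as above, use Lemma \ref{comm}, and let $N\to\infty$. This gives
\[
\|v(t)\|_{L^2_r}^2\les\|v(0)\|_{L^2_r}^2+\sup_\tau\|v(\tau)\|_{H^s}^2+\int_0^t\|v\|_{L^2_r}^2\,d\tau.
\]
Gronwall's inequality and Lemma \ref{local} (i) complete the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
Since $ar>s>1$, we have $r>\frac12$. Choose $s<\sigma<ar$ and set $u_0^N=N^{-\sigma}\varphi(x)\cos(Nx_1)$. For large $N$ these data have zero mean, and $u_0^N\to0$ in $X$. By Lemma \ref{local} and Theorem \ref{thmcrit}, the solutions $u=u^N$ are uniformly bounded and lie in $C^\infty([0,1];H^\infty)\cap C([0,1];L^2_1)$. We may therefore compute
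\[
\frac d{dt}\int x_1u^2\,dx=-\frac1{(2\pi)^d}\int\p_{\xi_1}\omega\,|\widehat u|^2\,d\xi+2\int G(u)\,dx.
\]
Let $\mu=\|u_0^N\|_{L^2}^2\sim N^{-2\sigma}$. By \eqref{cons}, $\|D^{a/2}u(t)\|_{L^2}^2\geq(cN^a-C)\mu$. Moreover, $\p_{\xi_1}\omega\geq|\xi|^a$ and $|G(u)|\les u^2$. Hence $\int x_1u(t)^2\,dx\leq(C-ctN^a)\mu$. Fix $t\in(0,1]$ and apply Jensen's inequality to the probability measure $\mu^{-1}u(t)^2dx$. For large $N$ we get
\[
\|u(t)\|_{L^2_r}^2\geq\mu\,(ctN^a-C)^{2r}\gtrsim t^{2r}N^{2(ar-\sigma)}\longrightarrow\infty.\qedhere
\]
\end{proof}

\section{Unique continuation and Schwartz solutions}\label{secS}

\subsection{Proof of Theorem \ref{thmS} (ii)}

Fix $t$. By Theorem \ref{thmcrit} (i), all moments of $u(t)$ and of $F(u(t))$ vanish. Since $u(x,t)\to0$ as $|x|\to\infty$ and $k$ is even, there is $R>0$ such that $F(u)/\gamma\geq\frac12u^k$ for $|x|\geq R$. From $\int|x|^{2j}F(u)\,dx=0$ we deduce that
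\[
\frac12\int_{|x|\geq R}\Big(\frac{|x|}R\Big)^{2j}u^k\,dx\leq|\gamma|^{-1}\|F(u)\|_{L^1}\qquad\text{for all integers }j\geq0.
\]
Letting $j\to\infty$, we find that $u(t)$ has compact support. As all its moments vanish, $u(t)=0$.\qed

\subsection{The correction step}

From now on $k\geq3$ is odd, and $T$ and $f$ are fixed. Let $s_0=4k+d$, and let $\eps_0$ be given by Lemma \ref{local} (ii) with $s=s_0$. Put
\[
A_*=k(2s_0+15d+1),\qquad\Gamma_r=2^r\|\varphi\|_{L^2_r}+\|f\|_{L^2_r}.
\]
To parameters $\lambda\geq2$ and $A\geq A_*$ we associate a length and an error size,
\[
L=\lambda^{60},\qquad\delta=\lambda^{-A}.
\]
We call a real datum $u_0\in\Sch$, with solution $u$, \emph{$(\lambda,A)$-admissible} if
\begin{gather}
\|u_0\|_{H^{s_0}}\leq\eps_0/2,\qquad\|\jb{x/L}^ru_0\|_{L^2}\leq\Gamma_r\quad\text{for all }r\geq0,\label{H1}\\
\supp\widehat{u_0}\subset\{\lambda^{-1}\leq|\xi|\leq\lambda\},\label{H2}\\
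|\widehat{F(u)}(\xi,t)|\leq\delta\qquad\text{for }|\xi|\leq1/L,\ t\in[0,T].\label{H3}
\end{gather}
The last condition is a quantitative form of \eqref{allmom}. The next proposition improves it by a small change of the datum.

\begin{proposition}\label{step}
For every $A\geq A_*$ there is $\lambda_*(A)\geq2^{A+1}$ with the following property. Let $\lambda\geq\lambda_*(A)$, let $u_0$ be $(\lambda,A)$-admissible, and set
\[
\lambda_+=\lambda^{1+\frac1{A+1}}\in[2\lambda,\lambda^2],\qquad L_+=\lambda_+^{60}.
\]
Then
\begin{equation}\label{C0}
\sup_t\|u(t)\|_{L^2(|x|\geq L_+)}\leq\lambda^{1-A}.
\end{equation}
Moreover, there is a real $w_0\in\Sch$ with $\supp\widehat{w_0}\subset\{\lambda_+^{-1}\leq|\xi|\leq\lambda_+\}$ and
\begin{equation}\label{C1}
\|\jb{x/L_+}^rw_0\|_{L^2}\leq\Gamma_r\lambda^{15d-A/k}\qquad\text{for all }r\geq0,
\end{equation}
such that the solution $u_+$ with datum $u_0+w_0$ exists on $[0,T]$ and satisfies
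\begin{equation}\label{C2}
|\widehat{F(u_+)}(\xi,t)|\leq\lambda^{-A-2}=\lambda_+^{-A-1}\qquad\text{for }|\xi|\leq1/L_+,\ t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
Implicit constants may depend on $A$, $f$ and $\varphi$, but not on $\lambda$, $u_0$ or $t\in[0,T]$. We take $\lambda$ large compared with them. Set
\[
\eta=\frac1{3(A+1)},\qquad L_1=L^{1+\eta},\qquad L_2=L^{1+2\eta},\qquad\ell=\lambda^{20}.
\]
Then $\lambda_+=\lambda^{1+3\eta}$ and $L_+=L^{1+3\eta}$.

\medskip
\noindent\underline{\bf Step 1: derivatives of $u$.} For $s\geq0$ and integers $j\geq0$ we have
\begin{equation}\label{deriv}
\|\p_t^ju\|_{H^{s_0+s}}\les_{j,s}\lambda^{s+(1+a)j}.
\end{equation}
For $j=0$ this follows from \eqref{H1}, \eqref{H2} and Lemma \ref{local} (ii). The general case follows by induction on $j$, using the equation and the product estimate
\[
\|gh\|_{H^{s_0+s}}\les\|g\|_{H^{s_0+s}}\|h\|_{H^{s_0}}+\|g\|_{H^{s_0}}\|h\|_{H^{s_0+s}}.
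\]
In each term of $\p_t^jF(u)$ we place two factors in $L^2$ and the others in $L^\infty$. This gives
\begin{equation}\label{derivF}
\|\p_t^jF(u)\|_{L^1}\les_j\lambda^{(1+a)j}.
\end{equation}

\medskip
\noindent\underline{\bf Step 2: the tail of $u$.} We show that
\begin{equation}\label{tail}
\|u(t)\|_{L^2(|x|\geq L_1)}\les\delta,
\end{equation}
which implies \eqref{C0}. Define $K$ by $\widehat K(\xi)=i\omega(\xi)\big(\chi(\xi/\lambda^2)-\chi(L\xi)\big)$. Then
\[
\p_tu=K*u-\p_{x_1}F(u)+g,\qquad\widehat g=i\omega\big(\chi(L\xi)+1-\chi(\xi/\lambda^2)\big)\widehat u.
\]
By Duhamel's formula, \eqref{H2} and \eqref{H3}, $|\widehat u(\xi,t)|\les\delta$ for $|\xi|\leq1/L$. By \eqref{deriv}, the high frequency part of $g$ has $L^2$ norm $\les\lambda^{-2A}\|u\|_{H^{3+A}}\les\delta$. Hence $\|g\|_{L^2}\les\delta$.

The frequencies $|\xi|\sim M$ contribute $O(M^{d+1+a}\jb{Mx}^{-J})$ to $K(x)$, for any $J$. Only dyadic $M$ with $1/L\les M\les\lambda^2$ occur. So, for each $p\geq0$,
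\begin{equation}\label{Kmom}
\int|x|\jb{x/L}^p|K(x)|\,dx\les_p\sum_MM^a\les\lambda^4\leq L.
\end{equation}
Let $r=A/\eta$ and $V(x)=W_N(x/L)^r$ with $N=L^\eta$. Then $V\leq\min\{L^A,\jb{x/L}^r\}$, and $V\gtrsim L^A$ for $|x|\geq L_1$. By \eqref{W},
\[
|V(x)-V(y)|\les L^{-1}|x-y|\jb{(x-y)/L}^{2r}V(y).
\]
Together with \eqref{Kmom} and Young's inequality, this gives
\[
\|V(K*u)-K*(Vu)\|_{L^2}\les\|Vu\|_{L^2}.
\]
Convolution with $K$ is skew-adjoint, and $|\p_{x_1}F(u)|\les|u|$. Therefore
\[
\frac d{dt}\|Vu\|_{L^2}^2\les\|Vu\|_{L^2}^2+(L^A\delta)^2.
\]
By \eqref{H1} and Gronwall's inequality, $\|Vu(t)\|_{L^2}\les\Gamma_r+L^A\delta$. Dividing by $L^A$ proves \eqref{tail}.

\medskip
\noindent\underline{\bf Step 3: reduction to point masses.} Let $F_1=F(u)\mathbf 1_{\{|x|\leq L_1\}}$. By \eqref{tail}, $\|F(u)-F_1\|_{L^1}\les\delta^2$. Fix an integer $q\geq2A/\eta$, so that $L^{-\eta q}\leq\delta^2$. The Taylor polynomial of $\widehat{F_1}$ of degree $q-1$ is
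\[
P(\xi,t)=\sum_{|\beta|<q}\mu_\beta(t)\frac{(-iL_2\xi)^\beta}{\beta!},\qquad\mu_\beta(t)=\int(x/L_2)^\beta F_1(x,t)\,dx.
\]
For $|\xi|\leq1/L_2$, Taylor's formula gives
\begin{equation}\label{taylor}
|\widehat{F(u)}-P|\les\delta^2+(L_1/L_2)^q\|F_1\|_{L^1}\les\delta^2.
\end{equation}
By \eqref{H3}, $|P|\les\delta$ on this ball. All norms on the polynomials of degree less than $q$ are equivalent, so $|\mu_\beta|\les\delta$. Also, $|\mu_\beta^{(j)}|\les_j\lambda^{(1+a)j}$ by \eqref{derivF}.

Let $Y=\{1,\dots,q\}^d$. A polynomial of degree less than $q$ that vanishes on $Y$ is zero. Hence the linear map $(h_y)_{y\in Y}\mapsto(\sum_yh_yy^\beta)_{|\beta|<q}$ is onto. A fixed right inverse gives real smooth functions $h_y(t)$ with
\begin{equation}\label{h}
\sum_{y\in Y}h_yy^\beta=-\mu_\beta\quad(|\beta|<q),\qquad|h_y|\les\delta,\qquad|h_y^{(j)}|\les_j\lambda^{(1+a)j}.
\end{equation}
The Taylor polynomial of $\sum_yh_ye^{-iL_2y\cdot\xi}$ is $-P$, and $(L_2/L_+)^q\leq\delta^2$. So \eqref{taylor} yields
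\begin{equation}\label{masses}
\Big|\widehat{F(u)}(\xi,t)+\sum_{y\in Y}h_y(t)e^{-iL_2y\cdot\xi}\Big|\les\delta^2\qquad\text{for }|\xi|\leq1/L_+.
\end{equation}

\medskip
\noindent\underline{\bf Step 4: expansion in time.} Seeley's extension operator \cite{Seeley} is linear and bounded on every $C^j$, $j\geq0$. Using it and a cutoff, we extend $h_y$ to a real function in $C_c^\infty((-T,2T))$ that satisfies the same bounds as in \eqref{h}. We expand it in the orthogonal basis $(e^{i\tau_nt})_{n\in\Z}$ of $L^2(-T,2T)$, where $\tau_n=(2n+1)\pi/(3T)$. This basis avoids the frequency zero. Since $\tau_{-n-1}=-\tau_n$,
\[
h_y(t)=\sum_{n\geq0}b_{y,n}\cos(\tau_nt+\phi_{y,n}),\qquad0\leq b_{y,n}\les_j\min\Big\{\delta,\Big(\frac{\lambda^{1+a}}{n+1}\Big)^j\Big\}.
\]
Let $n_*=\lambda^{(1+a)(1+\eta)}\leq\lambda^4$. The terms with $n\geq n_*$ add up to $O(\lambda^{4-\eta j})$, which is $O(\delta^2)$ for a suitable $j=j(A)$. Let $I$ be the set of pairs $\iota=(y,n)$ with $y\in Y$ and $0\leq n<n_*$. Then $\#I\les\lambda^4$, and \eqref{masses} becomes
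\begin{equation}\label{modes}
\Big|\widehat{F(u)}(\xi,t)+\sum_{\iota\in I}b_\iota\cos(\tau_nt+\phi_\iota)e^{-iL_2y\cdot\xi}\Big|\les\delta^2\qquad\text{for }|\xi|\leq1/L_+.
\end{equation}

\medskip
\noindent\underline{\bf Step 5: the wave packets.} Since $k\geq3$ and $a>0$, we can define $\kappa_n>0$ by
\[
\big((k-1)^{1+a}-(k-1)\big)\kappa_n^{1+a}=\tau_n.
\]
Then $1\les\kappa_n\les\lambda^{1+\eta}$ for $0\leq n<n_*$. For $\iota=(y,n)\in I$ we introduce the phases
\[
\theta_\iota=\kappa_nx_1+\kappa_n^{1+a}t,\qquad\theta_\iota'=(k-1)\kappa_nx_1+((k-1)\kappa_n)^{1+a}t+\phi_\iota.
\]
They satisfy
\begin{equation}\label{res}
\theta'_\iota-(k-1)\theta_\iota=\tau_nt+\phi_\iota.
\end{equation}
As $k$ is odd, there is a real number $\alpha_\iota$ with
\begin{equation}\label{amp}
\gamma k2^{1-k}\ell^d\alpha_\iota^k=b_\iota.
\end{equation}
We have $|\alpha_\iota|\les\alpha$, where $\alpha:=(\delta\ell^{-d})^{1/k}\leq\delta^{1/k}\leq\ell^{-1}$, because $A\geq20k$. The centers $x_\iota=L_2y+n\ell^2e_1$ are at distance at least $\ell^2$ from each other, and $L_2\leq|x_\iota|\leq L_+$. We define
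\[
z_\iota(x,t)=\alpha_\iota\,\varphi\Big(\frac{x-x_\iota}\ell\Big)(\cos\theta_\iota+\cos\theta'_\iota),\qquad z=\sum_{\iota\in I}z_\iota,
\]
and
\[
w_0=z(\cdot,0),\qquad w(t)=U(t)w_0.
\]

The support of $\widehat{w_0}$ lies within $1/\ell$ of the points $\pm\kappa_ne_1$ and $\pm(k-1)\kappa_ne_1$, hence in the required annulus. Since $\jb{x/L_+}\leq2\jb{(x-x_\iota)/\ell}$,
\[
\|\jb{x/L_+}^rw_0\|_{L^2}\leq2\Gamma_r\ell^{d/2}\sum_\iota|\alpha_\iota|\leq C\Gamma_r\lambda^{4+10d-A/k},
\]
with $C$ independent of $r$. This proves \eqref{C1}. It also shows that
\[
\|w(t)\|_{H^{s_0}}\les\lambda^{2s_0+15d-A/k}\leq\lambda^{-1}.
\]
Thus $\|u_0+w_0\|_{H^{s_0}}\leq\eps_0$, and Lemma \ref{local} (ii) applies to $u_+$.

We next compare $w$ with $z$. For $1\les|\kappa|\leq\lambda^2$,
\[
U(t)\Big[e^{i\kappa x_1}\varphi\Big(\frac{x-x_\iota}\ell\Big)\Big]=e^{i(\kappa x_1+t\omega(\kappa e_1))}\Phi\Big(\frac{x-x_\iota}\ell\Big),
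\]
where $\widehat\Phi(\zeta)=\widehat\varphi(\zeta)\exp\big(it(\omega(\kappa e_1+\zeta/\ell)-\omega(\kappa e_1))\big)$. On $|\zeta|\leq1$, the exponent and all its $\zeta$-derivatives are $O(\lambda^4/\ell)$. Hence every Schwartz seminorm of $\Phi-\varphi$ is $O(\lambda^4/\ell)$. Let
\[
\Theta(x)=\sum_{\iota\in I}\jb{(x-x_\iota)/\ell}^{-A-d-1}.
\]
We have shown that
\begin{equation}\label{wz}
|w|+\sum_\iota|z_\iota|\les\alpha\Theta,\qquad|\nabla w|\les\lambda^2\alpha\Theta,\qquad|w-z|\les\lambda^4\ell^{-1}\alpha\Theta.
\end{equation}
At most one center lies at distance less than $\ell^2/2$ from a given point. If $|x|\leq L_1$, all centers lie at distance at least $L$ from $x$. Since $\#I\les\lambda^4$, it follows that
\begin{equation}\label{Theta}
\Theta\les1,\qquad\|\Theta\|_{L^1}+\|\Theta\|_{L^2}^2\les\lambda^4\ell^d,\qquad\Theta(x)\les\delta\quad\text{for }|x|\leq L_1.
\end{equation}

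\medskip
\noindent\underline{\bf Step 6: the cancellation.} The separation of the centers also gives
\[
\Big|z^k-\sum_\iota z_\iota^k\Big|\les\alpha^{k-2}\sum_{\iota\neq\iota'}|z_\iota z_{\iota'}|\les\lambda^4\ell^{-1}\alpha^k\Theta.
\]
By \eqref{wz}, $|w^k-z^k|$ obeys the same bound. So does $|F(w)-\gamma w^k|\les\alpha^{k+1}\Theta$. Since $\alpha^k\ell^d=\delta$, we obtain
\begin{equation}\label{Fw}
\Big\|F(w)-\gamma\sum_\iota z_\iota^k\Big\|_{L^1}\les\lambda^8\ell^{-1}\delta=\lambda^{-12}\delta.
\end{equation}

The function $(\cos\theta_\iota+\cos\theta'_\iota)^k$ is a combination of exponentials $e^{i(p\theta_\iota+p'\theta'_\iota)}$ with $|p|+|p'|\leq k$ and $p+p'$ odd. The spatial frequency of such a term is $(p+(k-1)p')\kappa_ne_1$. It vanishes only for $(p,p')=\pm(1-k,1)$, since parity excludes $(0,0)$. By \eqref{res}, these two terms add up to $k2^{1-k}\cos(\tau_nt+\phi_\iota)$. All other frequencies have size $\gtrsim1$, while the Fourier transform of $\varphi^k((x-x_\iota)/\ell)$ is supported in $|\xi|\leq k/\ell$. Therefore \eqref{amp} gives, for $|\xi|\leq1/L_+$,
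\[
\gamma\,\widehat{z_\iota^k}(\xi,t)=b_\iota\cos(\tau_nt+\phi_\iota)\,e^{-iL_2y\cdot\xi}\,e^{-in\ell^2\xi_1}\,\widehat{\varphi^k}(\ell\xi).
\]
By \eqref{phi}, the product of the last two factors is $1+O(\lambda^4\ell^2/L)=1+O(\lambda^{-16})$. We sum over $\iota$ and use \eqref{modes} and \eqref{Fw} to conclude that
\begin{equation}\label{cancel}
|\widehat{F(u)}(\xi,t)+\widehat{F(w)}(\xi,t)|\les\lambda^{-12}\delta\qquad\text{for }|\xi|\leq1/L_+.
\end{equation}

\medskip
\noindent\underline{\bf Step 7: the new solution.} Let $R=F(u+w)-F(u)-F(w)$. Every monomial of $R$ contains $uw$ and has degree at least three. Hence $|R|\les|uw|(|u|+|w|)$. We use \eqref{tail} for $|x|\geq L_1$, and \eqref{wz} and \eqref{Theta} for $|x|\leq L_1$, to get
\begin{equation}\label{R}
\|R\|_{L^1}+\|R\|_{L^2}\les\|uw\|_{L^2}\les\alpha\delta\leq\delta^{1+\frac1k}.
\end{equation}
Since $\|R\|_{H^{s_0}}\les1$ and $s_0\geq4k$, interpolation yields
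\[
\|R\|_{H^1}\les\delta^{(1+\frac1k)(1-\frac1{4k})}\leq\delta^{1+\frac1{2k}}\leq\lambda^{-6}\delta.
\]
The packets are wide, so $F(w)$ is much smaller than $\delta$ in $L^2$. More precisely, by \eqref{wz} and \eqref{Theta},
\[
\|\p_{x_1}F(w)\|_{L^2}\les\lambda^2\alpha^k\|\Theta\|_{L^2}\les\lambda^4\ell^{-d/2}\delta\leq\lambda^{-6}\delta.
\]
The function $u+w$ solves the equation with error $E=\p_{x_1}(F(w)+R)$, and has the same datum as $u_+$. By Lemma \ref{stab},
\[
\|F(u_+)-F(u+w)\|_{L^1}\les\|u_+-u-w\|_{L^2}\les\lambda^{-6}\delta.
\]
With \eqref{R}, this gives $\|F(u_+)-F(u)-F(w)\|_{L^1}\les\lambda^{-6}\delta$. By \eqref{cancel}, $|\widehat{F(u_+)}|\les\lambda^{-6}\delta$ for $|\xi|\leq1/L_+$. This implies \eqref{C2} for large $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thmS} (i)}

We may assume that $\sigma\geq s_0$. Put
\[
A_0=4k^2(120\sigma+15d)\geq A_*.
\]

\noindent\underline{\bf The first datum.} Let $u^0$ be the solution with datum $u^0_0=\eps f$. The function $\tilde u=\eps U(t)f$ solves the equation with an error which is $O(\eps^k)$ in $L^2$. By Lemma \ref{stab}, $\|u^0-\tilde u\|_{L^2}\les\eps^k$. Both functions are $O(\eps)$ in $H^{s_0}$, so
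\[
\sup_t\|F(u^0)-\gamma\tilde u^k\|_{L^1}\leq C_1\eps^{k+1}
\]
with $C_1>0$ independent of $\eps$. By \eqref{nonres}, $\widehat f$ and the Fourier transform of $\tilde u^k$ vanish in a fixed neighborhood of the origin. Define $\lambda_0$ by $\lambda_0^{-A_0}=C_1\eps^{k+1}$. For small $\eps$, we have $\lambda_0\geq\lambda_*(A_0)$, and $\eps f$ is $(\lambda_0,A_0)$-admissible.

\medskip
\noindent\underline{\bf The iteration.} Suppose that $u_0^j$ is $(\lambda_j,A_j)$-admissible and that $\lambda_j\geq\lambda_*(A_j)$. Let $w_0^j$ and $\lambda_{j+1}=(\lambda_j)_+$ be given by Proposition \ref{step}. Set
\[
u_0^{j+1}=u_0^j+w_0^j,\qquad A_{j+1}=\begin{cases}A_j+1&\text{if }\lambda_{j+1}\geq\lambda_*(A_j+1),\\ A_j&\text{otherwise.}\end{cases}
\]
In both cases $\lambda_{j+1}\geq\lambda_*(A_{j+1})$. By the proposition, $u_0^{j+1}$ satisfies \eqref{H2} and \eqref{H3} with the parameters $(\lambda_{j+1},A_{j+1})$. It remains to check \eqref{H1}.

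From \eqref{C1}, the Fourier support of $w_0^j$ and the bound $\lambda_{j+1}\leq\lambda_j^2$, we get
\begin{equation}\label{wj}
\|w_0^j\|_{Z_{p,p}}\leq C_p\lambda_j^{120p+15d-A_j/k}\qquad\text{for all }p\geq0,
\end{equation}
where $C_p$ does not depend on $j$, $A_j$ or $\eps$. Since $\lambda_{i+1}\geq2\lambda_i$ and $A_i\geq A_0$, the choice of $A_0$ gives, uniformly in $j$,
\begin{equation}\label{sum}
\sum_{i\leq j}\lambda_i^{120\sigma+15d-A_i/k}\leq2\lambda_0^{-\frac{A_0}k(1-\frac1{4k})}\les\eps^{(1+\frac1k)(1-\frac1{4k})}=o\big(\eps^{1+\frac1{2k}}\big).
\end{equation}
So, for $\eps$ small independently of $j$,
\begin{equation}\label{close}
\|u_0^{j+1}-\eps f\|_{Z_{\sigma,\sigma}}\leq\eps^{1+\frac1{2k}}.
\end{equation}
In particular, $\|u_0^{j+1}\|_{H^{s_0}}\leq\eps_0/2$. The weight $\jb{x/L}$ decreases as $L$ grows. Hence \eqref{C1} and \eqref{sum} also give
\[
\|\jb{x/\lambda_{j+1}^{60}}^ru_0^{j+1}\|_{L^2}\leq\Gamma_r\Big(\eps+\sum_{i\leq j}\lambda_i^{15d-A_i/k}\Big)\leq\Gamma_r\qquad\text{for all }r\geq0.
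\]
Thus $u_0^{j+1}$ is $(\lambda_{j+1},A_{j+1})$-admissible, and the iteration continues.

\medskip
\noindent\underline{\bf The limit.} We have $\lambda_j\geq2^j\lambda_0$. By the rule defining $A_{j+1}$, the sequence $A_j$ cannot be eventually constant. Hence $A_j\to\infty$. By \eqref{wj}, $u_0^j$ converges in every $Z_{p,p}$, and so in $\Sch$, to some $u_0$. The bound \eqref{close} passes to the limit. It shows that $u_0\neq0$ for small $\eps$.

Let $u,u^j\in C^\infty([0,T];H^\infty)$ be the solutions with data $u_0,u_0^j$. By \eqref{C0}, \eqref{wj} and Lemma \ref{stab},
\[
\sup_t\|u(t)\|_{L^2(|x|\geq\lambda_{j+1}^{60})}\leq\lambda_j^{1-A_j}+C\sum_{i\geq j}\|w_0^i\|_{L^2}\les_J\lambda_j^{-J}
\]
for every $J>0$, because $A_j\to\infty$. On the shell $\lambda_{j+1}^{60}\leq|x|\leq\lambda_{j+2}^{60}$ we have $|x|\leq\lambda_j^{240}$. Summing over these shells, we find that $u\in L^\infty([0,T];L^2_r)$ for every $r$.

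By Theorem \ref{thmcrit}, $u\in C([0,T];\Sch_0)$, where $\Sch_0$ is the closed subspace of $\Sch$ of functions all of whose moments vanish. The operator $\p_{x_1}D^a$ is continuous on $\Sch_0$, since the Fourier transforms of its elements vanish to infinite order at the origin. Thus, if $u\in C^i([0,T];\Sch_0)$, the equation gives $u\in C^{i+1}([0,T];\Sch)$. As $\Sch_0$ is closed, $u\in C^{i+1}([0,T];\Sch_0)$. By induction, $u\in C^\infty([0,T];\Sch)$.\qed

\end{document}
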